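# Reduced Forms with Many Winners: Convexity, Optimality, Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study auctions with independent private types, heterogeneous bidders, several winners, and revenue that is nonlinear, possibly convex, in interim winning probabilities. Under an elasticity condition, a change of variables makes revenue concave. We show that the feasible set is convex in the new variables if and only if supply is a matroid. For matroids and their mixtures, which include multiunit and position auctions, we then characterize the optimum completely. An auction is optimal if and only if it is an equilibrium of a Vickrey auction in which bidders bid their marginal revenues. The characterization fails for every non-matroid, and the elasticity condition cannot be relaxed. As applications, symmetric auctions are optimal among all auctions for identical bidders and any number of units, and every truthful equilibrium of the Vickrey auction with prior investment is efficient. For convex revenue, a nearly optimal auction can be computed in polynomial time.

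## 1 Introduction

Many auctions have several winners. Treasuries sell identical bonds, platforms fill several advertising slots, and agencies award contracts subject to regional quotas. When revenue is linear in interim winning probabilities, the method of Myerson (1981) handles all these cases at once: serve the feasible set of bidders with the largest total virtual value.

Linearity is lost when bidders invest before the auction (Gershkov et al., 2021) or depart from expected utility (Gershkov et al., 2022). Investment is the harder case, because it typically makes revenue convex. First-order conditions then no longer certify optimality, and the best auction may treat identical bidders differently.

Andreyanov, Krasikov, and Suzdaltsev (2026), henceforth AKS, solve this problem for a single good under two conditions. Their Condition (A) bounds the convexity of revenue. Their Condition (B) requires a candidate solution to be monotone. They leave multiunit settings and irregular environments for future work. Three obstacles stand in the way.

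*Feasibility.* With one good, the supply side of Border's constraint depends on bidders' cutoff types only through their product. The method of AKS rests on this fact, which is false already with two units.

*Optimality.* In general the optimum has jumps, ties, and bidder-specific exclusion. A characterization must cover all of these without assuming the shape of the solution.

*Limits.* It is not known which features of supply and revenue make marginal-revenue reasoning valid.

Our first contribution concerns feasibility. Under Condition (A), revenue is concave in a reparametrization of interim winning probabilities, the $\delta$-transform of AKS. We show that, for every matroid, feasibility is a system of *linear* inequalities in $\delta$-transforms. For every other supply constraint, the feasible $\delta$-transforms form a nonconvex set.

Our second contribution is a necessary and sufficient condition for optimality, valid for all matroids under supermodularity and Condition (A). Replace each bidder by a proxy whose payoff is the revenue that the bidder generates, and let the proxies bid marginal revenues in a Vickrey auction. The optimal auctions are exactly the equilibria of this market. Condition (B) is not needed, and revenue may be concave for some bidders, convex for others, or neither.

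Two consequences follow in the investment model. With identical bidders and any number of units, favoritism cannot raise revenue. With heterogeneous bidders, the Vickrey auction has no inefficient truthful equilibrium.

Our third contribution locates the boundary of this theory. Every non-matroid admits a suboptimal equilibrium. So does every smooth, increasing, convex, supermodular revenue function that violates Condition (A), when paired with a suitable rival who satisfies it. Inside the boundary, the convex problem can be solved to any accuracy in polynomial time.

### 1.1 Relation to literature

*Feasibility.* Border (1991) characterized feasible reduced forms for one good. Che, Kim, and Mierendorff (2013) and Alaei et al. (2019) extended the characterization to capacity and matroid constraints. The $\delta$-transform, Condition (A), and the concavity of revenue in the transform are due to AKS, who also exploit convexity of the transformed feasible set for one good.

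Our main outside ingredient is a lemma of Dughmi, Roughgarden, and Yan (2011): the expected rank of a Poisson sample from a matroid is concave in the sampling rates. They used it to design truthful rounding schemes, and Esfandiari and Hajiaghayi (2026) use its tangent inequality for online selection. To our knowledge, its connection to Border's constraint is new.

*Optimality.* Bulow and Roberts (1989) interpreted virtual values as marginal revenues. Concave objectives lead to ordinary concave programs over reduced forms (Alaei et al., 2019). For convex objectives, Gershkov et al. (2021) found the best *symmetric* multiunit auction, and Kleiner, Moldovanu, and Strack (2021) described the extreme symmetric reduced forms. The results on unrestricted optima that we know of concern one good. They include Zhang (2018), the two-bidder results of Gershkov et al. (2021), Andreyanov et al. (2024), and Yang and Yang (2025), and AKS.

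*Investment.* That Vickrey payments support *some* efficient equilibrium with prior actions is classical (Rogerson, 1992; Stegeman, 1996; Bergemann and Välimäki, 2002). The necessity half of our characterization follows this idea. The new half is that *every* equilibrium is optimal. For one good with entry costs, Tan and Yilankaya (2006) give conditions for a unique equilibrium, and Celik and Yilankaya (2009) study when symmetric entry is optimal. Our converse results are maximal-domain statements in the style of Gul and Stacchetti (1999).

### 1.2 Structure of the paper

Section 2 presents the model, Section 3 an example, and Section 4 two known lemmas and the $\delta$-transform. Section 5 treats feasibility (Theorem 1). Section 6 characterizes optimal auctions (Theorem 2) and gives the applications. Section 7 covers the converse results (Theorem 3) and computation (Theorem 4). Section 8 concludes. Proofs not given in the text are in the Appendix.

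## 2 Setting

There are $n$ bidders. We measure types in quantiles, so $U_1,\dots,U_n$ are independent and uniform on $[0,1]$.

**Supply** is the family $\mathcal I$ of sets of bidders that can be served together. It contains all singletons and is closed under taking subsets. It may be random, in which case it is independent of types and observed only by the auctioneer. An **allocation** $z$ assigns to each $(u_1,\dots,u_n,\mathcal I)$ a point in the convex hull of $\{\mathbf 1_S:S\in\mathcal I\}$. Its interim winning probabilities are $x_i(u)=\mathbf E[z_i\mid U_i=u]$, and revenue is

$$V(x)=\sum_{i=1}^n\int_0^1H_i(x_i(u),u)\,du,\qquad H_i(x,u)=\int_0^xM_i(\xi,u)\,d\xi .$$

The **marginal revenue** (MR) $M_i$ is continuous on $[0,1]^2$. We call $H_i$ convex or concave if it is so in $x$.

As in AKS, the auctioneer chooses among allocations with nondecreasing $x_i$, which are implementable in the applications below. A **reduced form** is a tuple of nondecreasing, right-continuous functions $x_i:[0,1]\to[0,1]$, normalized by $x_i(1)=1$. It is **feasible** if some allocation induces it almost everywhere. It is **optimal** if it maximizes $V$ among feasible reduced forms.

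### 2.1 Matroid supply

The family $\mathcal I$ is a **matroid** if, whenever $I,J\in\mathcal I$ and $|I|<|J|$, some element of $J\setminus I$ can be added to $I$ within $\mathcal I$. The rank $r(S)$ is the size of a largest subset of $S$ in $\mathcal I$. The span of $S$ is $\operatorname{sp}S=\{i:r(S\cup i)=r(S)\}$.

We say that **supply is matroidal** if every realization of $\mathcal I$ is a matroid. Examples include $k$ identical units, nested quotas, and goods that are acceptable only to some bidders. A position auction with click rates $1=\alpha_1\ge\dots\ge\alpha_n\ge\alpha_{n+1}=0$ is the case in which $k$ units are available with probability $\alpha_k-\alpha_{k+1}$.

### 2.2 Revenue

We use two conditions, each imposed on every bidder.

- **(S)** $M_i(x,u)$ is nondecreasing in $u$.
- **(A)** For each $\sigma\in(0,1)$, the function $u\mapsto M_i(\sigma/u,u)$ is nondecreasing on $[\sigma,1]$.

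Condition (A) holds **strictly** if this function is strictly increasing. For smooth $M_i$, (A) reads $x\,\partial_xM_i\le u\,\partial_uM_i$, the weak form of the condition in AKS. Condition (S) is supermodularity, which AKS assume in their theorems on exclusion.

In the linear model, both conditions say that virtual values are nondecreasing. If $H_i$ is concave, as with risk-averse bidders in Gershkov et al. (2022), then (S) implies (A). If $H_i$ is convex, then (A) implies (S), because for $u<u'$,

$$M_i(x,u')\ge M_i(xu/u',u')\ge M_i(x,u). \tag{1}$$

For a concrete case, let a bidder of type $\theta$ obtain the value $2a\sqrt\theta$ by sinking the cost $a^2$. Then $H_i=\zeta_i(u)x^2$, where $\zeta_i$ is Myerson's virtual value. Condition (A) says that $\zeta_i(u)/u$ is nondecreasing. This holds, for example, when $\theta$ is uniform on $[\underline\theta,\overline\theta]$ with $2\underline\theta\le\overline\theta$.

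## 3 Illustrative example

Two units are sold to three bidders with the technology just described. Bidder 1's type is uniform on $[1,2]$, and the other two are uniform on $[1/2,1]$. Thus $H_1=2ux^2$ and $H_2=H_3=ux^2$.

Myerson's auction serves the two highest of $2u_1,u_2,u_3$. Consider instead serving the two highest of

$$\frac{3u_1}{1+u_1},\qquad u_2,\qquad u_3,$$

which favors the strong bidder more. The reduced form is

$$x_1(u)=1-\left(\frac{(1-2u)^+}{1+u}\right)^2,\qquad x_2(u)=x_3(u)=\frac{2u(2-u)}{3-u}.$$

Any bidder whose index is $w\le1$ has MR equal to $4w^2(2-w)/(3-w)$, which increases from $0$ to $2$. When bidder 1's index exceeds one, that bidder's MR is $4u_1>2$. So the auction serves the bidders with the highest MRs, evaluated at the winning probabilities it induces. Theorem 2 will show that it is optimal.

This inference depends on supply. Suppose instead that the auctioneer can serve bidders 1 and 2 together or bidder 3 alone, with $H_1=H_2=ux^2$ and $H_3=x$. Always serving bidder 3 gives the MRs $(0,0,1)$, so this auction also maximizes total MR. It earns $1$. Serving bidders 1 and 2 when $\max\{u_1,u_2\}>1/2$, and bidder 3 otherwise, earns $2\cdot\frac{13}{32}+\frac14=\frac{17}{16}$. Bidders 1 and 2 are complements, and the first auction is a coordination failure.

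## 4 Preliminaries and simplifications

Let supply be matroidal. For a vector of cutoffs $v\in[0,1]^n$, let $S(v)=\{i:U_i>v_i\}$ and define

$$\Phi(v)=\mathbf E\,r(S(v)),\qquad W_i(v)=\Pr\big(i\notin\operatorname{sp}(S(v)\setminus i)\big),\qquad s_i(v)=v_iW_i(v).$$

Here $W_i(v)$ is the probability that bidder $i$ can be served after the rivals above their cutoffs have been given priority. Also $s_i(v)=\Pr(i\notin\operatorname{sp}S(v))$. The next two lemmas are known, and the Appendix includes short proofs.

**Lemma 1** (Border's constraint). *The interim probabilities of any allocation satisfy $\sum_i\int_{B_i}x_i\le\Phi(1-|B_1|,\dots,1-|B_n|)$ for all measurable $B_i\subseteq[0,1]$. A reduced form is feasible if and only if $\sum_i\int_{v_i}^1x_i\le\Phi(v)$ for all $v$.*

**Lemma 2** (Dughmi, Roughgarden, and Yan). *The function $y\mapsto\Phi(e^{-y_1},\dots,e^{-y_n})$ is concave on $\mathbf R_+^n$, and its gradient at $y=-\ln v$ is $s(v)$. Hence, with the convention $0\ln0=0$,*

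$$\Phi(v')+\sum_is_i(v)\ln v_i'\ \le\ \Gamma(v):=\Phi(v)+\sum_is_i(v)\ln v_i\qquad\forall v,v'\in[0,1]^n .$$

For a coordinate $x_i$ of a reduced form and $\sigma\in(0,1]$, set

$$\psi_i(\sigma)=\sup\{u:ux_i(u)\le\sigma\},\qquad\delta_i(\sigma)=-\ln\psi_i(\sigma).$$

Thus $\psi_i(\sigma)$ is the type at which the graph of $x_i$, with its jumps filled in, meets the hyperbola $ux=\sigma$. The function $\delta_i$ is the **$\delta$-transform** of $x_i$; AKS index it by $t=-\ln\sigma$. By their Lemma 1, the transform is a bijection onto the convex set of nonincreasing functions $\delta$ with $\delta(1)=0$ and $\delta(\sigma)+\ln\sigma$ nondecreasing.

Substituting $\sigma=u\xi$ and changing the order of integration gives two identities:

$$\int_0^1\Big(x_i(u)-\frac su\Big)^+du=\int_s^1\delta_i(\sigma)\,d\sigma\qquad\forall s\in[0,1], \tag{2}$$

$$\int_0^1H_i(x_i(u),u)\,du=\int_0^1\!\int_0^{\delta_i(\sigma)}M_i(\sigma e^{y},e^{-y})\,dy\,d\sigma . \tag{3}$$

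By (3), *revenue is concave in $\delta$-transforms under (A)*, and strictly concave if (A) holds strictly.

## 5 Feasibility

Concavity of revenue is useful only if the feasible set remains convex after the change of variables. The following theorem says exactly when it does.

**Theorem 1.**

*(a) If supply is matroidal, a reduced form is feasible if and only if*

$$\sum_{i=1}^n\int_{s_i(v)}^1\delta_i(\sigma)\,d\sigma\le\Gamma(v)\qquad\forall v\in[0,1]^n. \tag{4}$$

*In particular, the $\delta$-transforms of feasible reduced forms form a convex set.*

*(b) For deterministic supply, this set is convex if and only if $\mathcal I$ is a matroid.*

To prove (a), fix $v$ and write $s_i=s_i(v)$. Take the interim probabilities $x$ of any allocation, monotone or not. Let $B_i=\{u:ux_i(u)>s_i\}$ and $v_i'=1-|B_i|$. Since $\int_{B_i}du/u\ge-\ln v_i'$, Lemmas 1 and 2 give

$$\sum_i\int_0^1\Big(x_i(u)-\frac{s_i}u\Big)^+du\ \le\ \Phi(v')+\sum_is_i\ln v_i'\ \le\ \Gamma(v). \tag{5}$$

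For a reduced form, this is (4) by (2). Conversely, the left side of (5) is at least $\sum_i\int_{v_i}^1x_i+\sum_is_i\ln v_i$. So (4) implies Border's constraint at $v$.

For one good, all $s_i(v)$ equal $\prod_jv_j$, so (4) is a one-parameter family, like the test of AKS. With more units that reduction is lost, but linearity survives.

**Example 1.** Let $x_i(u)=u^{1/\alpha_i-1}$ with $\alpha_i\in(0,1]$, so that $\delta_i=\alpha_i\ln(1/\sigma)$. Always serving a set $S$ corresponds to $\alpha=\mathbf 1_S$. By convexity, on a fixed matroid, $x$ is feasible whenever $\alpha$ lies in the convex hull of $\{\mathbf 1_S:S\in\mathcal I\}$. This is also necessary, since $\int x_i=\alpha_i$.

Part (b) comes from the same example. With the second supply constraint of Section 3, the midpoint of "always serve 1 and 2" and "always serve 3" has $x_i(u)=u$ for all three bidders. This forces bidder 3 to win exactly when $u_3>u_1$, and also exactly when $u_3>u_2$, which is impossible. The Appendix finds this configuration inside every non-matroid.

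## 6 Optimality

### 6.1 Main result

Given a reduced form $x$, give each bidder the **score** $m_i(u)=M_i(x_i(u),u)$. Bidder $i$'s **Vickrey price** is the loss in rivals' total score caused by serving $i$:

$$\tau_i=\max_{S\in\mathcal I,\ i\notin S}\ \sum_{j\in S}m_j(U_j)\ -\max_{S\in\mathcal I,\ i\in S}\ \sum_{j\in S\setminus i}m_j(U_j)\ \ge0 .$$

Let $G_i$ be the distribution function of $\tau_i$, and set

$$c_i(\xi)=\inf\{p:G_i(p)\ge\xi\},\qquad C_i(\xi)=\int_0^\xi c_i .$$

Then $C_i(\xi)$ is the least expected Vickrey payment at which bidder $i$ can win with probability $\xi$.

**Definition 1.** A reduced form $x$ is an **MR equilibrium** if the following hold.

- **(E1)** It is induced by an allocation that maximizes $\sum_im_i(U_i)z_i$ almost surely.
- **(E2)** For every $i$ and $u<1$, $x_i(u)$ maximizes $H_i(\xi,u)-C_i(\xi)$ over $\xi\in[0,1]$.

Condition (E1) says that the auction is Myerson's auction for its own MRs. Condition (E2) says that no type would buy a different winning probability at Vickrey prices. We also use a weaker version of (E2) that applies only at jumps.

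- **(J)** Whenever $u\in(0,1]$ and $x_i(u-)<x_i(u)$, the maximum of $H_i(\cdot,u)-C_i$ over $[x_i(u-),x_i(u)]$ is attained at the left endpoint and, if $u<1$, also at the right endpoint.

**Theorem 2.** *Suppose that supply is matroidal and that (S) and (A) hold. An optimal reduced form exists, and it is unique if (A) holds strictly. For a reduced form $x$, the following are equivalent:*

1. *$x$ is optimal;*
2. *$x$ is an MR equilibrium;*
3. *$x$ satisfies (E1) and (J).*

*In that case, no allocation, monotone or not, earns more than $x$.*

If every $x_i$ is continuous on $[0,1]$, then (J) is vacuous. So every continuous fixed point of MR ranking is globally optimal, which settles the first example of Section 3.

Such fixed points can be sought along a curve. Let $v_i(p)$ be the type with score $p$. Away from ties and jumps, (E1) becomes the system

$$M_i\big(W_i(v(p)),v_i(p)\big)=p$$

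for the bidders whose cutoffs are moving. With one good, $W_i=\prod_{j\ne i}v_j$, and this is the system that defines the optimal principal curve in AKS. Theorem 2 also applies when the solution of this system is not monotone.

Condition (J) determines exclusion. If $x_i$ jumps from zero at an interior type $\underline u_i$, then

$$H_i(x_i(\underline u_i),\underline u_i)=C_i(x_i(\underline u_i)).$$

The marginal type generates exactly the revenue that it displaces.

When the $H_i$ are convex and (A) holds strictly, (1) shows that scores strictly increase among types that ever win. The optimal auction then goes through these bidders in decreasing order of score and serves each one whenever supply permits.

### 6.2 Application to symmetric auctions

Call supply **symmetric** if its distribution is invariant under a transitive group of permutations of the bidders. Multiunit and position auctions are examples.

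**Corollary 1.** *Suppose that supply is matroidal and symmetric, and that all bidders share a revenue function $H$ satisfying (S). If (A) holds for $M$, or for $M\cdot\mathbf 1\{H>0\}$, then some optimal reduced form is symmetric.*

The proof averages the $\delta$-transforms of the permuted copies of an optimum. Averaging the winning probabilities themselves could lower a convex objective.

Gershkov et al. (2021) give conditions under which a uniform-price auction with a reserve is the best symmetric way to sell $k$ units. Whenever Corollary 1 also applies, that auction is optimal among all mechanisms, for every $n$ and $k$.

**Example 2.** Let types be uniform on $[0,1]$, with $k<n$ units.

With the technology of Section 2.2, $H=(2u-1)x^2$ and (A) holds strictly. Serve the highest types above $1/2$, up to $k$ of them. This satisfies (E1). At the only jump, $u=1/2$, both $H(\cdot,1/2)$ and $C_i$ vanish on the relevant interval, so (J) holds. This auction is therefore the unique optimum.

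With value $\theta+a$ and cost $a^2/(2\kappa)$, we have $H=(2u-1)x+\kappa x^2/2$. Let $\kappa\le2/3$. Wherever $H>0$, we have $2u>1-\kappa x/2\ge\kappa x$. At such points both $H/x$ and $M$ are positive and increase in $u$ along the hyperbola $ux=\sigma$. So $M\cdot\mathbf 1\{H>0\}$ satisfies (A), and a symmetric auction is optimal.

### 6.3 Application to investment in the Vickrey auction

Suppose bidder $i$ of type $u$ chooses an action $a$ from a compact set, sinks the cost $\gamma_i(a)$, and obtains the value $w_i(a,u)\ge0$. Both functions are continuous. Let

$$\omega_i(x,u)=\max_a\{w_i(a,u)x-\gamma_i(a)\},$$

and assume that the maximizer is unique. Bidders act knowing only their own types. They then bid their values in the Vickrey–Clarke–Groves auction.

**Corollary 2.** *Suppose that supply is matroidal and that each $M_i=\partial_x\omega_i$ satisfies (A) strictly. Then every pure-strategy equilibrium of this game maximizes expected surplus net of investment costs. All such equilibria have the same reduced form.*

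The maximum is over all allocations and all ways of assigning actions to bidders' own types.

### 6.4 Methodology behind Theorem 2

That an optimum is an equilibrium follows from two perturbations, which work for any supply. The converse is the substance of the theorem. Vickrey prices do not prove it directly, because they control only deviations that affect one bidder at a time.

We replace them by tariffs on the product of type and winning probability. Given $x$, let $v_i(p)=\Pr(m_i(U_i)\le p)$ and define

$$\bar s_i(p)=v_i(p)G_i(p),\qquad\Pi_i(\sigma)=\int_0^\infty(\sigma-\bar s_i(p))^+dp . \tag{6}$$

Type $u$ is charged $\Pi_i(u\xi)/u$ for the winning probability $\xi$. We show that, under (E1) and (J), every type demands its assigned probability:

$$H_i(\xi,u)-\frac{\Pi_i(u\xi)}u\ \le\ H_i(x_i(u),u)-\frac{\Pi_i(ux_i(u))}u\qquad\forall\xi\in[0,1],\ u\in(0,1). \tag{7}$$

We also show that $x$ maximizes total tariff receipts. That is, for the interim probabilities $x'$ of any allocation,

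$$\sum_i\int_0^1\frac{\Pi_i(ux_i'(u))}u\,du\ \le\ \sum_i\int_0^1\frac{\Pi_i(ux_i(u))}u\,du. \tag{8}$$

Inequality (7) uses Condition (A), and (8) uses the matroid property through (5). Setting $\xi=x_i'(u)$ in (7), integrating, and adding (8) gives $V(x')\le V(x)$.

## 7 Extensions: limits and computation

### 7.1 Maximal domains

Neither the matroid assumption nor Condition (A) can be weakened in Theorem 2.

**Theorem 3.**

*(a) For every deterministic supply that is not a matroid, there are convex revenue functions satisfying (S) and (A) for which some MR equilibrium is not optimal.*

*(b) Let $M_1$ be nonnegative, continuously differentiable, and nondecreasing in both arguments, and suppose it violates (A). Then there is a convex $H_2$ satisfying (S) and (A) such that, with one good and these two bidders, some MR equilibrium is not optimal.*

Part (a) shows that matroids are exactly the supply constraints for which every equilibrium is optimal. Part (b) shows that a violation of (A), however local, can be exploited. Passing from one good to all matroids thus requires no strengthening of (A), and one good already permits no weakening.

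### 7.2 Computation

Convex revenue is the case that ordinary concave programming over reduced forms does not cover.

**Theorem 4.** *Suppose that supply is matroidal, each $H_i$ is convex, (A) holds, and $|M_i|\le L$. For every $\varepsilon>0$, a randomized algorithm outputs nondecreasing scores whose greedy auction has expected revenue within $\varepsilon$ of the optimum. The number of real-number operations, evaluations of $M_i$, draws of $\mathcal I$, and membership tests in $\mathcal I$ is polynomial in $n$ and $L/\varepsilon$.*

The expectation includes the algorithm's own randomness. The algorithm is stochastic gradient ascent on the logarithms of the cutoffs $v_i(p)$. Its output is an exactly feasible, monotone auction.

## 8 Final remarks

Condition (A) is sharp as a restriction imposed bidder by bidder, but a particular environment can violate it and still have only optimal equilibria. A criterion tailored to a given matroid remains open. We have also not treated revenue that fails supermodularity, bidders who demand several units, or private values that differ across goods. Lemma 2 is the only step beyond Border's constraint and the greedy rule in which we use the structure of supply, so it is the natural first test for such extensions.

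## Appendix

### A.1 Preliminaries

**The greedy rule.** Fix a matroid and weights $m\in\mathbf R^n$. For $p\ge0$, let $S_p=\{j:m_j>p\}$. Every $z$ in the convex hull of $\{\mathbf 1_S:S\in\mathcal I\}$ satisfies

$$\sum_jm_jz_j\le\int_0^\infty\sum_{j\in S_p}z_j\,dp\le\int_0^\infty r(S_p)\,dp,$$

and the greedy rule attains the bound (Edmonds, 1971). Both integrands are right-continuous in $p$. Hence every maximizer satisfies

$$\sum_{j\in S_p}z_j=r(S_p)\qquad\forall p\ge0. \tag{9}$$

Apply the formula for the maximum to the matroid with $i$ deleted, and to the matroid with $i$ contracted, whose rank is $r(\cdot\cup i)-1$. Subtracting gives

$$\tau_i=\int_0^\infty\mathbf 1\{i\in\operatorname{sp}(S_p\setminus i)\}\,dp .$$

The integrand is nonincreasing and right-continuous. Therefore, for $p\ge0$,

$$\tau_i\le p\iff i\notin\operatorname{sp}(S_p\setminus i). \tag{10}$$

**Proof of Lemma 1.** The first claim is the expectation of $\sum_{i:U_i\in B_i}z_i\le r(\{i:U_i\in B_i\})$.

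For the converse, note that the set of interim probabilities of allocations is convex and weakly compact in $L^2$. Indeed, it is a continuous linear image of a closed, bounded, convex set. Suppose a reduced form $x$ satisfies the inequalities for upper intervals. Being monotone, it satisfies them for all sets $B_i$. Then, for any weights $m_i\in L^2$,

$$\sum_i\int m_ix_i\le\int_0^\infty\sum_i\int_{\{m_i>p\}}x_i\,du\,dp\le\int_0^\infty\mathbf E\,r(\{i:m_i(U_i)>p\})\,dp .$$

The greedy allocation attains the right side. So $x$ cannot be separated from the set, and therefore belongs to it. ∎

**Proof of Lemma 2.** At $v=e^{-y}$, the set $S=S(v)$ contains each $i$ independently with probability $1-e^{-y_i}$. For any set function $f$, we have $\partial_{y_i}\mathbf Ef(S)=\mathbf E[f(S\cup i)-f(S)]$. Taking $f=r$ gives the gradient $s(v)$. Applying the formula twice gives the Hessian entries, including the diagonal ones:

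$$\mathbf E\big[r(S\cup\{i,j\})-r(S\cup i)-r(S\cup j)+r(S)\big].$$

The bracket equals $-1$ if $i,j\notin\operatorname{sp}S$ and $\operatorname{sp}(S\cup i)=\operatorname{sp}(S\cup j)$, and it is zero otherwise. This is an equivalence relation on the bidders outside $\operatorname{sp}S$. So the matrix of brackets is the negative of a block-diagonal matrix of all-ones blocks, and is negative semidefinite.

For positive $v$ and $v'$, the stated inequality is the tangent inequality. It extends to the boundary by taking limits first in $v$, using $s_i(v)\le v_i$, and then in $v'$. ∎

### A.2 Proof of Theorem 1(b)

Matroids are covered by part (a). Conversely, a nonempty family closed under subsets is a matroid as soon as the exchange property holds for pairs with $|I\setminus J|=1$ and $|J\setminus I|=2$ (Schrijver, 2003, Theorem 39.1). So a non-matroid has a set $T$ and distinct bidders $a,b,c\notin T$ such that

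$$T\cup\{a,b\},\ T\cup\{c\}\in\mathcal I,\qquad T\cup\{a,c\},\ T\cup\{b,c\}\notin\mathcal I. \tag{11}$$

Consider always serving $T\cup\{a,b\}$, and always serving $T\cup\{c\}$. The midpoint of their $\delta$-transforms has $x_j\equiv1$ for $j\in T$ and $x_j(u)=u$ for $j=a,b,c$.

Suppose $z$ induces this reduced form. Then $T$ is always served, so $z_a+z_c\le1$ almost surely. Moreover,

$$\mathbf E[U_az_a+U_cz_c]=\tfrac23=\mathbf E\max\{U_a,U_c\}.$$

Hence $z_c=\mathbf 1\{U_c>U_a\}$ almost surely. By the same argument $z_c=\mathbf 1\{U_c>U_b\}$ almost surely, a contradiction. ∎

### A.3 Proof of Theorem 2

*Step 1: existence, uniqueness, and rearrangement.* By Helly's theorem, a maximizing sequence has a subsequence converging almost everywhere. The limit is feasible by Lemma 1 and optimal by dominated convergence. If (A) holds strictly, uniqueness follows from (3) and Theorem 1(a).

Next, let $z$ be any allocation with interim probabilities $x$, and let $x_i^\uparrow$ be the nondecreasing rearrangement of $x_i$. Using independent randomization to break ties, construct from each $U_i$ a uniform $U_i'$ with $x_i(U_i)=x_i^\uparrow(U_i')$. The allocation $\mathbf E[z\mid U',\mathcal I]$ induces $x^\uparrow$. Also,

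$$\int_0^1H_i(x_i(u),u)\,du=\int_0^1\int_{\{u:\,x_i(u)>\xi\}}M_i(\xi,u)\,du\,d\xi ,$$

so (S) gives $V(x^\uparrow)\ge V(x)$. Thus an optimal reduced form is optimal among all allocations.

*Step 2: statement 1 implies statement 2.* Let $z$ induce an optimal $x$, and let $z'$ be any allocation. Differentiating the revenue of $(1-\epsilon)z+\epsilon z'$ at $\epsilon=0$ gives $\mathbf E\sum_im_i(U_i)(z_i'-z_i)\le0$. This proves (E1).

For (E2), fix $i$, $u_0<1$, and $\xi\in[0,1]$. Let $O_i$ be the expected maximal total score of the rivals when $i$ is not served. If a rule $\zeta$, depending only on $(U_{-i},\mathcal I)$, serves $i$ with overall probability $\xi$, then

$$\mathbf E\sum_{j\ne i}m_j(U_j)\zeta_j\le O_i-\mathbf E[\tau_i\zeta_i]\le O_i-C_i(\xi). \tag{12}$$

Equality holds for the rule $\zeta^\xi$ that serves $i$ on the lowest $\xi$-fraction of realizations of $\tau_i$ and is otherwise best for the rivals.

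Modify $z$ by using $\zeta^\xi$ whenever $U_i\in[u_0,u_0+\epsilon)$. Each rival's interim probability changes by at most $\epsilon$, uniformly in type. Since $M_j$ is uniformly continuous, the rivals' revenue changes by the change in their expected total score, up to $o(\epsilon)$. Apply (12) to $z$ conditional on $U_i=u$. It follows that total revenue changes by at least

$$\int_{u_0}^{u_0+\epsilon}\Big[H_i(\xi,u)-C_i(\xi)-H_i(x_i(u),u)+C_i(x_i(u))\Big]du+o(\epsilon).$$

By Step 1 the change is nonpositive. Dividing by $\epsilon$ and using right-continuity gives (E2) at $u_0$.

*Step 3: statement 2 implies statement 3.* By (E2) and continuity of $H_i$ and $C_i$, the left limit $x_i(u-)$ maximizes $H_i(\cdot,u)-C_i$ for every $u\in(0,1]$. Together with (E2), this gives (J).

In the remaining steps, assume (E1) and (J). It suffices to prove (7) and (8). We drop the index $i$ in Steps 4–6.

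*Step 4: scores are monotone.* By (E1), the bidder is served when $m(U)>\tau$ and is not served when $m(U)<\tau$. So, for almost every $u$,

$$G(m(u)-)\le x(u)\le G(m(u)). \tag{13}$$

Take $u<u'$ satisfying (13). If $x(u)=x(u')$, then $m(u)\le m(u')$ by (S). If $x(u)<x(u')$, then $m(u)>m(u')$ would give

$$x(u)\ge G(m(u)-)\ge G(m(u'))\ge x(u'),$$

which is impossible. So $m$ is nondecreasing on a set of full measure. Since $x$, $m$, and $G$ are right-continuous, $m$ is nondecreasing on $[0,1)$, and (13) holds for every $u<1$.

*Step 5: the slope of the tariff.* The function $\bar s=vG$ in (6) is nondecreasing and right-continuous. It is zero for $p<0$ and equals one for large $p$. Hence

$$\Pi(\sigma)=\int_0^\sigma\pi,\qquad\text{where }\pi(\sigma)=\inf\{p:\bar s(p)\ge\sigma\}.$$

At most countably many values are taken by $\bar s$ on a nondegenerate interval. For every other $\sigma\in(0,1)$,

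$$\bar s(p-)\le\sigma\le\bar s(p)\implies\pi(\sigma)=p. \tag{14}$$

Let $q(u)=ux(u)$, and let $\mu(\sigma)=M(\sigma/\psi(\sigma),\psi(\sigma))$ be the MR along the graph of $x$. Apart from countably many points, each $\sigma\in(0,1)$ falls into one of two cases.

*Case 1: $\sigma=q(u)$ for some $u<1$.* Since $q$ is strictly increasing where positive, $\psi(\sigma)=u$ and $\mu(\sigma)=m(u)$. Put $p=m(u)$. Monotonicity of $m$ gives $v(p-)\le u\le v(p)$. Multiplying by (13) gives $\bar s(p-)\le\sigma\le\bar s(p)$. By (14), $\pi(\sigma)=\mu(\sigma)$ for almost every such $\sigma$.

*Case 2: $\sigma=u\xi$ with $u\in(0,1]$ and $x(u-)<\xi<x(u)$.* Here $\psi(\sigma)=u$ and $\mu(\sigma)=M(\xi,u)$. Put $p=c(\xi)$, so that $G(p-)\le\xi\le G(p)$.

- For $u'<u$, (13) gives $G(m(u')-)\le x(u')<G(p)$, so $m(u')\le p$.
- For $u'\in[u,1)$, (13) gives $G(m(u'))\ge x(u')>G(p-)$, so $m(u')\ge p$.

Thus again $v(p-)\le u\le v(p)$. By (14), $\pi(u\xi)=c(\xi)$ for almost every such $\xi$. Consequently, for every $\xi\in[x(u-),x(u)]$,

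$$\int_{q(u-)}^{u\xi}(\mu-\pi)=u\Big[H(\xi,u)-C(\xi)-H(x(u-),u)+C(x(u-))\Big].$$

By (J), this is nonpositive, and it is zero at $\xi=x(u)$ if $u<1$.

Define $\Delta(\sigma)=\int_0^\sigma(\mu-\pi)$. The values in Case 1 contribute nothing to this integral. Neither does any complete jump at a type $u<1$. A part of a jump, or the jump at $u=1$, contributes a nonpositive amount. Therefore

$$\Delta\le0\ \text{ on }[0,1],\qquad\Delta(q(u))=0\quad\forall u<1. \tag{15}$$

*Step 6: proof of (7).* Fix $u\in(0,1)$. If $q(u)<\sigma\le u$, then $\psi(\sigma)\ge u$, so (A) gives $M(\sigma/u,u)\le\mu(\sigma)$. If $0<\sigma<q(u)$, then $\sigma\le\psi(\sigma)\le u$, so (A) gives $M(\sigma/u,u)\ge\mu(\sigma)$. Hence, whether $\xi$ is above or below $x(u)$,

$$u\big[H(\xi,u)-H(x(u),u)\big]=\int_{q(u)}^{u\xi}M(\sigma/u,u)\,d\sigma\le\int_{q(u)}^{u\xi}\mu\le\Pi(u\xi)-\Pi(q(u)).$$

The last inequality is (15). This proves (7).

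*Step 7: proof of (8).* Fix $p\ge0$. By Step 4, $\{i:m_i(U_i)>p\}=S(v(p))$ almost surely. By (10), $G_i(p)=W_i(v(p))$, and so $\bar s_i(p)=s_i(v(p))$. Taking expectations in (9) gives $\sum_i\int_{v_i(p)}^1x_i=\Phi(v(p))$.

Now let $x'$ be the interim probabilities of any allocation. By (5),

$$\sum_i\int_0^1\Big(x_i'-\frac{\bar s_i(p)}u\Big)^+du\ \le\ \Gamma(v(p))\ =\ \sum_i\int_{v_i(p)}^1\Big(x_i-\frac{\bar s_i(p)}u\Big)du\ \le\ \sum_i\int_0^1\Big(x_i-\frac{\bar s_i(p)}u\Big)^+du .$$

Integrating over $p\ge0$ and using (6) gives (8). Thus statement 3 implies statement 1. ∎

### A.4 Proofs of the corollaries

**Proof of Corollary 1.** Let $x$ be optimal; existence in Step 1 above does not use (A). Its images under the permutation group are feasible and earn the same revenue. By Theorem 1(a), the average of their $\delta$-transforms defines a feasible reduced form $\bar x$. It is symmetric because the group is transitive. If $M$ satisfies (A), then (3) gives $V(\bar x)\ge V(x)$.

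In the other case, let $V^+$ be revenue computed with $H^+=\max\{H,0\}$. We have $H^+(x,u)=\int_0^xM\cdot\mathbf 1\{H>0\}\,d\xi$, and (3) holds for bounded measurable integrands. Hence $V^+(\bar x)\ge V^+(x)\ge V(x)$.

Withholding service from the types with $H(\bar x_i(u),u)<0$ gives an allocation with revenue $V^+(\bar x)$. Rearranging as in Step 1 restores monotonicity without lowering revenue. Both operations preserve symmetry. ∎

**Proof of Corollary 2.** Set $H_i=\omega_i-\omega_i(0,\cdot)$. It is convex. By the envelope theorem, $M_i(x,u)$ is the value produced by the unique optimal action at $(x,u)$, and it is continuous. By (1), (S) holds, and it holds strictly for positive $x$ and $u$.

Fix an equilibrium, and compute $\tau_i$ and $C_i$ from the rivals' bids. A bidder with value $w$ expects from the auction

$$\mathbf E(w-\tau_i)^+=\max_\xi\{w\xi-C_i(\xi)\},$$

and the maximum is attained at the bidder's actual winning probability. So the equilibrium action and $x_i(u)$ jointly maximize $w_i(a,u)\xi-\gamma_i(a)-C_i(\xi)$ over $(a,\xi)$.

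It follows that the bid equals $M_i(x_i(u),u)$ and that $x_i(u)$ maximizes $H_i(\cdot,u)-C_i$. Strict supermodularity makes $x_i$ nondecreasing. The auction maximizes the sum of bids, so the right-continuous version of $x$ is an MR equilibrium.

Equilibrium surplus is $\sum_i\int\omega_i(x_i(u),u)\,du$. Any other plan, with interim probabilities $x'$, yields at most $\sum_i\int\omega_i(x_i'(u),u)\,du$. Theorem 2 gives both claims. ∎

### A.5 Proof of Theorem 3

*Part (a).* Take $T,a,b,c$ as in (11). Let $H_j=x$ for $j\in T\cup\{c\}$, let $H_a=H_b=ux^2$, and let $H_j=0$ for all other bidders. These functions are convex and satisfy (S) and (A).

Always serve $T\cup\{c\}$. Scores are one on this set and zero elsewhere, so (E1) holds. For bidders with linear revenue, (E2) follows from (E1).

Serving $a$ requires dropping a member of $T\cup\{c\}$, and dropping $c$ suffices. So $\tau_a=1$ and $H_a(\xi,u)-C_a(\xi)=u\xi^2-\xi\le0$. The same holds for $b$. This is therefore an MR equilibrium, with revenue $|T|+1$.

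Now serve $T\cup\{a,b\}$ when $\max\{U_a,U_b\}>1/2$, and $T\cup\{c\}$ otherwise. This earns $|T|+17/16$.

*Part (b).* Since (A) fails, $x\,\partial_xM_1>u\,\partial_uM_1$ near some interior point $(x_0,u_0)$. Choose $\lambda>0$ with $x_0=u_0^\lambda$, and set

$$\rho(\sigma)=M_1\big(\sigma^{\lambda/(1+\lambda)},\sigma^{1/(1+\lambda)}\big),\qquad M_2(x,u)=\rho(ux).$$

The function $\rho$ is continuous, nonnegative, and nondecreasing. So $H_2$ is convex and satisfies (S) and (A).

Let bidder 1 win if $U_2<U_1^\lambda$, and bidder 2 otherwise. Then $x_1(u)=u^\lambda$ and $x_2(u)=u^{1/\lambda}$. The scores are $m_1(u)=\rho(u^{1+\lambda})$ and $m_2(u)=\rho(u^{1+1/\lambda})$, so (E1) holds.

Further, $c_1(\xi)=m_2(\xi)=M_1(\xi,\xi^{1/\lambda})$ and $c_2(\xi)=m_1(\xi)=M_2(\xi,\xi^\lambda)$. By (S), $M_i(\xi,u)-c_i(\xi)$ is nonnegative for $\xi<x_i(u)$ and nonpositive for $\xi>x_i(u)$. So (E2) holds.

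For an increasing bijection $g$ of $[0,1]$, let bidder 1 win if $U_2<g(U_1)$, and bidder 2 otherwise. Revenue equals

$$\int_0^1\!\int_0^1\rho(ux)\,dx\,du+\int_0^1\!\int_0^{g(u)}\big[M_1(x,u)-\rho(ux)\big]\,dx\,du .$$

The bracket vanishes on the curve $x=u^\lambda$. Near $(x_0,u_0)$, $M_1$ strictly increases as one moves upward along a hyperbola, while $\rho(ux)$ stays constant. So the bracket is positive just above the curve. Adding to $g(u)=u^\lambda$ a small, smooth, nonnegative bump near $u_0$ keeps $g$ increasing and strictly raises revenue. ∎

### A.6 Proof of Theorem 4

Rescale so that $L=1$, and let OPT be the optimal revenue. Define

$$D_i(p,u)=|\{\xi\in[0,1]:M_i(\xi,u)\le p\}|,\qquad K_i(b,u)=\int_{-1}^bD_i(p,u)\,dp .$$

By convexity, $K_i(b,u)=\max_\xi\{b\xi-H_i(\xi,u)\}$. For nondecreasing scores $b_i:[0,1]\to[-1,1]$, set

$$\Lambda(b)=\mathbf E\max_{S\in\mathcal I}\sum_{i\in S}b_i(U_i)-\sum_i\int_0^1K_i(b_i(u),u)\,du .$$

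The greedy auction with scores $b$, with ties broken by index, is monotone. It earns at least $\Lambda(b)$, since $H_i(x,u)\ge bx-K_i(b,u)$. For the scores $m$ of an optimal reduced form this inequality is tight, so (E1) gives $\Lambda(m)=\mathrm{OPT}$.

*Step 1: discretization.* Let $\eta=1/N$ and $p_\ell=\ell\eta$. Consider scores with values in $\{p_{-N},\dots,p_N\}$. Describe them by cutoffs $v_{i\ell}$, nondecreasing in $\ell\in\{1-N,\dots,N\}$, so that $b_i(u)\ge p_\ell$ exactly when $u>v_{i\ell}$. Then

$$\Lambda=\eta\sum_{\ell=1}^N\Phi(v_{1\ell},\dots,v_{n\ell})-\sum_{i,\ell}\int_{v_{i\ell}}^1\int_{p_{\ell-1}}^{p_\ell}D_i(p,u)\,dp\,du. \tag{16}$$

Let $a_{i\ell}$ be the smallest $u\in\{\eta,2\eta,\dots,1\}$ with $M_i(1,u)>p_\ell$, or $1$ if there is none. We restrict attention to $v_{i\ell}\ge a_{i\ell}$.

The cutoffs $v_{i\ell}=\min\{1,\eta+|\{m_i\le p_\ell\}|\}$ satisfy this restriction, because $M_i(1,u)\ge m_i(u)$. They define scores $b\le m$, so the second term of $\Lambda$ does not grow. The first term falls by at most $2n\eta$, because $\Phi$ is nonincreasing, at most $n$, and 1-Lipschitz in each coordinate. Hence the restricted maximum of (16) is at least $\mathrm{OPT}-2n\eta$.

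*Step 2: concavity.* Put $y_{i\ell}=-\ln v_{i\ell}$, so that the constraints define a polytope. The first sum in (16) is concave in $y$ by Lemma 2. The second is convex if $uD_i(p,u)$ is nonincreasing on $[a_{i\ell},1]$ for each $p\le p_\ell$.

To check this, let $a_{i\ell}\le u<u'$ and $\xi'=D_i(p,u')>0$. Then $M_i(\xi',u')\le p$. Put $\sigma=\xi'u'$. If $\sigma>u$, then (S) and (A) give

$$M_i(1,u)\le M_i(1,\sigma)\le M_i(\xi',u')\le p,$$

contradicting $u\ge a_{i\ell}$. So $\sigma\le u$, and (A) gives $M_i(\sigma/u,u)\le p$. Therefore $uD_i(p,u)\ge\sigma=u'D_i(p,u')$.

*Step 3: the algorithm.* Draw $\mathcal I$ and $U$, and draw $\xi$ and $p$ uniformly from $[0,1]$ and $[p_{\ell-1},p_\ell]$. An unbiased estimate of the $(i,\ell)$ coordinate of a supergradient of (16) with respect to $y$ is

$$\eta\Big[\mathbf 1\{\ell\ge1,\ i\notin\operatorname{sp}S(v_{1\ell},\dots,v_{n\ell})\}-v_{i\ell}\,\mathbf 1\{M_i(\xi,v_{i\ell})\le p\}\Big].$$

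There are $d=2nN$ coordinates. The estimate has norm at most $\eta\sqrt d$, and the polytope has diameter at most $\sqrt d\ln N$. Projection onto the polytope is isotonic regression with bounds, which takes polynomial time.

After $t$ steps, the averaged iterate of projected stochastic gradient ascent has expected error of order the product of these two bounds divided by $\sqrt t$ (Bubeck, 2015, Theorem 6.1). Here that is $O(n\ln N/\sqrt t)$. Taking $N=\lceil4n/\varepsilon\rceil$ and $t=O(n^2\ln^2N/\varepsilon^2)$ completes the proof. ∎
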